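\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}

\title{\vspace{-0.7cm}Minimum union-free colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many colors are needed to color the subsets of an $n$-element set so that no three distinct sets $A$, $B$, $A\cup B$ have the same color? Abbott and Hanson raised this question in 1972. Coloring sets by their size shows that $\lfloor n/2\rfloor+1$ colors suffice, and Aigner, Duffus and Kleitman proved in 1991 that about $0.35n$ colors are necessary. We show that more than $2n/5$ colors are necessary when $n$ is large.

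We also show that $11n/12+2$ colors suffice to ensure that no set is a union of any number of other sets of its color. Consequently, if unions of $a\geq 13$ sets are forbidden, then coloring by size is not asymptotically optimal.
\end{abstract}

\section{Introduction}

A classical theorem of Schur \cite{Sc} says that the positive integers cannot be partitioned into finitely many sum-free sets. Its proof shows that at least $c\log n/\log\log n$ sum-free sets are needed to cover $[n]=\{1,\ldots,n\}$, while $O(\log n)$ sets are easily seen to be enough.

In their work on this problem, Abbott and Hanson \cite{AH} proposed an analogue for sets. Call a family \emph{union-free} if it has no three distinct members $A,B,C$ with $A\cup B=C$, and let $f(n)$ be the least number of union-free families into which the power set of $[n]$ can be partitioned. Giving the sets of sizes $i,2i+1,4i+3,\ldots$ one color for each even $i$ shows that $f(n)\leq\lfloor n/2\rfloor+1$. Erd\H{o}s and Shelah \cite{ErSh} proved that $f(n)>n/4$. Their paper treats two questions on union-free families, this one and a problem of Moser, and the latter was solved by Fox, Lee and Sudakov \cite{FLS}. The lower bound on $f(n)$ was raised to about $0.293n$ by Aigner and Grieser \cite{AG} and to about $0.35n$ by Aigner, Duffus and Kleitman \cite{ADK}. We know of no later improvement. The natural conjecture is that coloring by size is essentially best possible.

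\begin{conjecture}\label{conj}
$f(n)=(1/2-o(1))n$.
\end{conjecture}

We do not settle this conjecture. Our main result closes about a third of the remaining gap.

\begin{thm}\label{thm:main1}
For all sufficiently large $n$, we have $f(n)>2n/5$.
\end{thm}

Following \cite{FLS}, call a family \emph{$a$-union-free} if none of its members is the union of $a$ other distinct members. Let $f(n,a)$ be the least number of $a$-union-free families which partition the power set of $[n]$, so that $f(n,2)=f(n)$. If the color of a set depends only on its size and $n\geq a^2$, then the sizes between $n/a$ and $n$ must all get different colors. Thus at least $(1-1/a)n$ colors are used, and this is attained up to an additive constant by giving sizes $i$ and $ai+1$ the same color. The analogue of Conjecture \ref{conj} would therefore be $f(n,a)=(1-1/a-o(1))n$. Our second result shows that this is false for every $a\geq 13$.

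\begin{thm}\label{thm:main2}
The power set of $[n]$ can be partitioned into at most $11n/12+2$ families in which no member is the union of a nonempty collection of other members. In particular, $f(n,a)\leq 11n/12+2$ for all $a\geq2$.
\end{thm}

We prove Theorem \ref{thm:main1} in Section 2 and Theorem \ref{thm:main2} in Section 3. In both proofs we take complements, so that unions become intersections. The starting point is an observation which goes back to Kleitman \cite{Kl}: the proper supersets of a set $A$ which have the color of $A$ pairwise intersect outside $A$. By the Erd\H{o}s--Ko--Rado theorem, colors are then not too likely to repeat along a random chain, and this yields the constant $\frac12\ln 2\approx 0.347$. To go further, we choose the chain depending on the coloring. We show that at each step either the supersets essentially form a $2$-intersecting family, which makes a repetition less likely, or there is a particular element whose addition exposes an extra color.

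\section{Abbott--Hanson problem}

In this section we prove Theorem \ref{thm:main1}. Call a coloring $\chi$ of the subsets of a set \emph{proper} if there are no two sets which properly contain their intersection and have the same color as it. Then $f(n)$ is the least number of colors in a proper coloring of the subsets of $[n]$.

We write $S+x$ for $S\cup\{x\}$ and $S-x$ for $S\setminus\{x\}$, and we always let $q=1-p$. A \emph{$p$-random} subset contains each element independently with probability $p$, and $\mu_p$ denotes its distribution. A family is \emph{$t$-intersecting} if any two members, not necessarily distinct, share at least $t$ elements. Besides Ramsey's theorem, we use the following known results.

\vspace{0.15cm}
{\bf (A)} (The weighted Erd\H{o}s--Ko--Rado and Ahlswede--Khachatrian theorems; see \cite{AK,Fi}.) Let $0<p<1/2$. A $1$-intersecting family has $\mu_p$-measure at most $p$. A $2$-intersecting family has $\mu_p$-measure at most
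\[ w(p)=\max_{s\geq1}\,\PP\big(\mathrm{Bin}(2s,p)\geq s+1\big), \]
and this maximum is attained when $\frac1{2s+1}\leq 1-2p\leq\frac1{2s-1}$. In particular, $w$ is continuous and increasing on $(0,1/2)$.

\vspace{0.1cm}
{\bf (B)} (Friedgut's junta theorem \cite{Fr}; see also \cite{DS}.) For all $\eta,\eps>0$ there is a positive integer $C$ with the following property. If $\cH$ is an up-set, $\eta\leq p\leq 1/2$ and $\frac{d}{dp}\mu_p(\cH)\leq1/\eps$, then $\cH$ differs in $\mu_p$-measure at most $\eps/10$ from a family in which membership is determined by the intersection with a fixed set of at most $C$ elements.

\vspace{0.1cm}
{\bf (C)} (The Erd\H{o}s--Rado canonical Ramsey theorem \cite{ER}.) Let $j$ be any function on the $k$-subsets of an ordered set which is sufficiently large in terms of $k$ and $R$. Then there are an $R$-subset $W$ and a set $I\subseteq[k]$ such that, for $k$-subsets $F,F'$ of $W$, we have $j(F)=j(F')$ if and only if the $i$th elements of $F$ and $F'$ coincide for all $i\in I$.
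\vspace{0.15cm}

We first define the function which gives the constant in Theorem \ref{thm:main1}. Let $p_0=0.485$ and $q_0=1-p_0$, and put
\[ g(p)=\begin{cases} 3pq+2q^2\ln q & \text{if } 0\leq p\leq p_0,\\
q\big(g(p_0)/q_0+\ln(q_0/q)\big) & \text{if } p_0<p\leq 1/2.\end{cases} \]
Then $g$ is continuous, $g(0)=0$, and
\[ g(1/2)=\tfrac12\big(3p_0+2q_0\ln q_0+\ln(2q_0)\big)=0.4005\ldots>2/5. \]
Let $g'$ denote the left derivative, and let $\kappa=g+qg'$.

\begin{lem}\label{lem:g}
For $0<p<1/2$ we have $0<g'\leq1$ and $1/2\leq\kappa\leq1$. If $p>p_0$, then $\kappa=q$. If $p\leq p_0$, then $\kappa+g=q(1+2p)$ and $\kappa\leq 1-w(p)$.
\end{lem}
\begin{proof}
For $p>p_0$ we have $g'=1-g/q$ and $0<g/q<1$, which gives the assertions in this range. For $p\leq p_0$ we have $g'=4q-3-4q\ln q$ and $\kappa=q^2(1-2\ln q)$. Both expressions increase with $q$ on $[1/2,1]$, from $2\ln2-1$ and $(1+2\ln 2)/4$ respectively to $1$. This gives everything except the last inequality.

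Let $h=1-\kappa$. Then $h(0)=0$ and $h'=-4q\ln q\geq 4q(p+p^2/2)$. For $p\leq1/3$ we have $w=p^2$ and $w'=2p\leq h'$. For $1/3\leq p\leq2/5$ we have $w=4p^3-3p^4$ and $w'=12p^2q\leq h'$. Hence $w\leq h$ for $p\leq 2/5$.

It remains to consider $\delta=1-2p\in[0.03,0.2]$. Let $s$ be as in (A), and put $c_i=\binom{2i}{i}4^{-i}$ and $u=1-\delta^2$. Let $S_0=0,S_1,\ldots$ be the walk which steps up with probability $q$ and down with probability $p$. The expected sign of the walk increases by $\delta\,\PP(S_{2i}=0)=\delta c_iu^i$ at step $2i+1$ and does not change at step $2i+2$. Since $\sum_{i<s}c_i=2sc_s$, we get
\[ 1-2w=\E\,\mathrm{sgn}(S_{2s})+\PP(S_{2s}=0)=\delta\sum_{i<s}c_iu^i+c_su^s\geq(1+2s\delta)c_su^s. \]
Now $1+2s\delta\geq2\sqrt{2s\delta}$, Wallis' inequality gives $c_s\geq(\pi(s+1/2))^{-1/2}$, and the choice of $s$ gives $\frac{2s}{2s+1}\geq1-\delta$ and $u^s\geq1-s\delta^2\geq1-0.6\delta$. Therefore
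\[ 1-2w\geq\sqrt{8\delta/\pi}\,\sqrt{1-\delta}\,(1-0.6\delta)\geq\sqrt{8\delta/\pi}\,(1-1.2\delta)\geq 0.2+1.4\delta. \]
The last inequality holds because its left side is concave, and exceeds $0.26$ at $\delta=0.03$ and $0.54$ at $\delta=0.2$. On the other hand, $q=(1+\delta)/2$ and the derivative of $q^2(1-2\ln q)$ is at most $2\ln2$ for $q\geq1/2$. So $2\kappa-1\leq\ln2-\frac12+2\delta\ln2\leq0.2+1.4\delta\leq1-2w$.
\end{proof}

Fix $\eta>0$ so small that $(1-\eta)g(1/2-\eta)\geq2/5+\eta$, and let $G=(1-\eta)g$ and $\xi=\eta/20$. Choose $0<\eps\leq\xi/2$ such that $w(p+\eps)+\eps\leq w(p)+\xi$ for all $p\in[\eta,1/2-\eta]$. Let $C$ be given by (B), and fix an integer $K\geq C/\xi$. For the rest of this section, suppose for contradiction that $n$ is sufficiently large and that $\chi$ is a proper coloring of the subsets of $[n]$ with at most $2n/5$ colors.

We begin by passing to an extremal subcube. For disjoint sets $U,V\subseteq[n]$ and $0\leq p\leq1/2-\eta$, let $N(U,V,p)$ be the expected number of colors on the sets $S$ with $U\subsetneq S\subseteq U\cup T$, where $T$ is a $p$-random subset of $V$. Choose $U,V,p$ which maximize
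\[ |V|\,G(p)-N(U,V,p). \]
The triple $(\emptyset,[n],1/2-\eta)$ shows that the maximum is at least $\eta n$. Since $G(p)\leq p$, we have $|V|\geq\eta n$ and $p\geq\eta$. Replacing $\chi$ by the proper coloring $S\mapsto\chi(U\cup S)$ of the subsets of $V$, we may assume that $U=\emptyset$. From now on $g,G,G'$ and $\kappa$ are evaluated at this $p$, and $T$ is a $p$-random subset of $V$. Let $\phi(T)$ be the number of colors on the nonempty subsets of $T$, and let $N=\E\phi(T)=N(\emptyset,V,p)$.

An \emph{exploration} examines elements of $V$ one at a time to find out whether they lie in $T$. The next element, and the decision to stop, depend only on the previous answers. When it stops, let $L$ and $B$ be the sets of examined elements inside and outside $T$, respectively. Let $F\subseteq V$ be a fixed set whose elements are never examined. We say that a color is \emph{lost} if it appears on a nonempty subset of $T\cup F$, but on no set $S$ with $L\cup F\subsetneq S\subseteq T\cup F$. Given the answers, $T$ is $p$-random on $V\setminus(L\cup B\cup F)$. By our extremal choice, the conditional expected number of colors on these sets $S$ is therefore at least $N-G\cdot|L\cup B\cup F|$. Hence
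\begin{equation}\label{eq:lost}
\E(\text{number of lost colors})\leq \E\phi(T\cup F)-N+G\cdot|F|+G\cdot\E|L\cup B|.
\end{equation}
Our goal is to find an exploration which violates this inequality. We first use it to show that the coloring has few colors locally.

\begin{lem}\label{lem:few}
For every $t$ there is $M=M(\eta,t)$ such that, for every $Z\subseteq V$ with $|Z|\leq t$, the sets $Z+x$ with $x\in V\setminus Z$ receive at most $2^M$ colors.
\end{lem}
\begin{proof}
Call a set $A\subseteq T$ \emph{final} if no proper superset of $A$ inside $T$ has the color of $A$. For fixed $A$, the sets $S$ disjoint from $A$ for which $A\cup S$ contains such a superset form a $1$-intersecting family, as $\chi$ is proper. So if we condition on $T$ containing $A$ and avoiding some other given set, then by (A) the set $A$ is final with probability at least $q$.

If the lemma fails for $M$, we can choose $x_1,\ldots,x_M\in V\setminus Z$ such that $\chi(Z+x_i)\neq\chi(Z\cup Y)$ for all $Y\subseteq\{x_1,\ldots,x_{i-1}\}$. Take $F=\emptyset$. Examine the elements of $Z$, and if $Z\subseteq T$, examine $x_1,\ldots,x_M$ as well. In that case, for each $x_i\in T$, list the sets $Z+x_i$ and $Z\cup(T\cap\{x_1,\ldots,x_i\})$. Only one set is listed twice. By the choice of the $x_i$, two listed sets of the same color are comparable. Thus the final listed sets have distinct colors, and these colors are lost. Given that $Z+x_i\subseteq T$, each of the two sets listed for $x_i$ is final with probability at least $q$ (for the second one, condition further on $T\cap\{x_1,\ldots,x_i\}$). So (\ref{eq:lost}) gives
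\[ p^{|Z|}(2pqM-1)\leq G\cdot\big(|Z|+p^{|Z|}M\big). \]
Since $2pq-G\geq p-(1-\eta)p\geq\eta^2$, we obtain $\eta^2M-1\leq t\eta^{-t}$, which is false for large $M$.
\end{proof}

Next we use the extremal choice of $p$ to find many sets $F$ for which the right side of (\ref{eq:lost}) is small.

\begin{lem}\label{lem:cheap}
For every fixed $R$ and sufficiently large $n$, there is a set $W\subseteq V$ of size $R$ such that $\E\phi(T\cup F)-N\leq(qG'+2\eps)|F|$ for all $F\subseteq W$.
\end{lem}
\begin{proof}
Let $D_x(T)=\phi(T+x)-\phi(T-x)$, so that $0\leq D_x\leq n$. The derivative of $\E\phi(T)$ with respect to $p$ is $\sum_{x\in V}\E D_x(T)$, and by the choice of $p$ it is at most $|V|G'$. Since $G'\leq1$, the set $V_0$ of elements $x$ with $\E D_x(T)\leq G'+\eps$ has size at least $\eps|V|/2\geq\eps\eta n/2$.

Let $\gamma=\eps/R$. We claim that if a function $\psi$ takes values in $[0,n]$ and $\E\psi(T)\leq3$, then fewer than $\sqrt n$ elements $v$ satisfy $\E\psi(T+v)>\E\psi(T)+\gamma$. Indeed, for any $Y\subseteq V$ with $|Y|\geq\sqrt n$, Chernoff's inequality shows that $|T\cap Y|>(1+\gamma/6)p|Y|$ has probability $o(1/n)$. Hence
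\[ \frac1{|Y|}\sum_{v\in Y}\E\psi(T+v)=\E\left(\psi(T)\frac{|T\cap Y|}{p|Y|}\right)\leq\E\psi(T)+\frac\gamma2+o(1), \]
which proves the claim.

Choose the $R$ elements of $W$ independently and uniformly from $V_0$. By the claim and a union bound, with probability $1-o(1)$ they are distinct and have the following property: whenever $F\subseteq W$, the elements $x,v\in W\setminus F$ are distinct and $\E D_x(T\cup F)\leq3$, we have $\E D_x(T\cup(F+v))\leq\E D_x(T\cup F)+\gamma$. By induction on $|F|$, it follows that $\E D_x(T\cup F)\leq G'+\eps+\gamma|F|\leq G'+2\eps$ for all $F\subseteq W$ and $x\in W\setminus F$. Adding such an $x$ to $F$ increases $\E\phi(T\cup F)$ by $q\,\E D_x(T\cup F)$, and the lemma follows.
\end{proof}

Let $X$ and $W$ be disjoint subsets of $V$ with $|W|\geq2K$. We say that $W$ is \emph{homogeneous for $X$} if, for all $L\subseteq X$ and $0\leq y\leq K$, the sets $L\cup Y$ with $Y\subseteq W$ and $|Y|=y$ all have the same color. We denote this color by $\chi(L,y)$. As two $y'$-subsets of $W$ can meet in any smaller number of elements, we have
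\begin{equation}\label{eq:rows}
\chi(L,y)\neq\chi(L,y')\qquad\text{for } 0\leq y<y'\leq K.
\end{equation}
Every subset of $V$ which is sufficiently large in terms of $\eta,K,|X|$ and $R$ contains a set of size at least $R$ which is homogeneous for $X$. To see this, delete the elements of $X$ and apply (C) to each of the functions $Y\mapsto\chi(L\cup Y)$. If one of the resulting sets $I$ were nonempty, then by varying a single element of $Y$ we would get more colors than Lemma \ref{lem:few} allows.

Suppose that $W$ is homogeneous for $X$. A \emph{state} is a triple $(L,B,y)$, where $L,B$ are disjoint subsets of $X$ and $0\leq y\leq K$. For a $K$-subset $F$ of $W$, let $\cH_{L,B,y}(F)$ be the family of subsets of $V\setminus(L\cup B\cup F)$ which contain a nonempty set $S_0$ such that

\vspace{0.15cm}
{\bf (a)} $\chi(L\cup S_0\cup F)=\chi(L,y)$, or

\vspace{0.1cm}
{\bf (b)} $S_0\subseteq X$ and $\chi(L\cup S_0,y')=\chi(L,y)$ for some $y\leq y'\leq K$.
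\vspace{0.15cm}

\noindent
This up-set describes the ways in which the color $\chi(L,y)$ could occur again. If $y\geq1$, we call an element $z\in X\setminus(L\cup B)$ \emph{exceptional} for the state if $\chi(L+z,y-1)\neq\chi(L,y)$.

The next lemma is the dichotomy mentioned in the introduction. The idea of using (B) to replace an intersecting family by one on boundedly many elements is due to Dinur and Safra \cite{DS} and Dinur and Friedgut \cite{DF}. The additional difficulty here is that these elements may depend on $F$.

\begin{lem}\label{lem:key}
Let $R\geq2K$, and let $W$ be homogeneous for $X$ and sufficiently large in terms of $\eta,\eps,K,|X|$ and $R$. For every state $(L,B,y)$ with $y\leq K-C$ there is a set $W'\subseteq W$ of size at least $R$ with the following properties.

{\bf (i)} $\mu_p(\cH_{L,B,y}(F))\leq p+\xi$ for all $K$-subsets $F$ of $W'$.

{\bf (ii)} If $y\geq1$, then either $\mu_p(\cH_{L,B,y}(F))\leq w(p)+\xi$ for all $K$-subsets $F$ of $W'$, or there is an element $z\in V\setminus(L\cup B)$ such that $W'$ is homogeneous for $X+z$ and $z$ is exceptional for $(L,B,y)$.
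\end{lem}
\begin{proof}
Write $\cH(F)=\cH_{L,B,y}(F)$ and $c=\chi(L,y)$. For each $F$, the mean value theorem gives $p_F\in[p,p+\eps]$ at which the derivative of the measure of $\cH(F)$ is at most $1/\eps$. Note that $p_F<1/2$. Apply (B), and let $J(F)=\{j_1(F),\ldots,j_C(F)\}$ be a $C$-subset of $V\setminus(L\cup B\cup F)$ which determines the approximating family. A set $S$ has \emph{trace} $A\subseteq[C]$ if $S\cap J(F)=\{j_k(F):k\in A\}$. Let $\theta_F(A)$ be the conditional $\mu_{p_F}$-measure of $\cH(F)$ given that the trace is $A$.

By Ramsey's theorem and (C), we can pass to a large set $W'\subseteq W$ on which $\lfloor20\theta_F(A)\rfloor$ does not depend on $F$ for any $A$, and each function $j_k$ is canonical, with index set $I_k\subseteq[K]$. If $I_k=\emptyset$, then $j_k$ is constant. Let $J_0$ be the set of these constant elements. Shrinking $W'$ again, we may assume that it is homogeneous for $X\cup J_0$ and still as large as we wish. From now on $F$ ranges over the $K$-subsets of $W'$.

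For $A\subseteq[C]$, let $A^0=\{j_k:k\in A,\ I_k=\emptyset\}\subseteq J_0$. Call $A$ \emph{heavy} if $\theta_F(A)\geq0.9$, which does not depend on $F$, and let $\cA=\{A^0:A\text{ is heavy}\}$. Given a trace $A$ which is not heavy, the approximating family disagrees with $\cH(F)$ with probability at least $\min\{\theta_F(A),1-\theta_F(A)\}\geq\theta_F(A)/10$. So the members of $\cH(F)$ with such traces have $\mu_{p_F}$-measure at most $\eps$. Viewing $\cA$ as a family of subsets of $J_0$, we get
\begin{equation}\label{eq:junta}
\mu_p(\cH(F))\leq\mu_{p_F}(\cH(F))\leq\mu_{p_F}(\cA)+\eps.
\end{equation}

\noindent
{\bf Claim.} Let $0\leq y'\leq K-C$ and $A,A'\subseteq[C]$. Suppose that for each $F$ we are given families $\cE(F)$ and $\cE'(F)$ of subsets of $V\setminus(L\cup B\cup F)$, whose conditional $\mu_{p_F}$-measures given the traces $A$ and $A'$, respectively, are at least $\alpha$ and $\alpha'$, where $\alpha+\alpha'\geq1.05$. Then there are $F,F'$ with $|F\cap F'|=y'$ and sets $S\in\cE(F)$ and $S'\in\cE'(F')$ such that
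\[ (S\cup F)\cap(S'\cup F')=(F\cap F')\cup(A^0\cap A'^0). \]

To prove the claim, choose $Q\subseteq[K]$ of size $K-y'\geq C$ which meets every nonempty $I_k$. Split $W'$ into $K$ long consecutive intervals. Choose many sets $F_1,F_2,\ldots$, each with one element in every interval, which all use the same element of the $i$th interval if $i\notin Q$, and pairwise different elements if $i\in Q$. Let $Y$ be their common part, and put $P_i=(F_i\setminus Y)\cup(J(F_i)\setminus J_0)$. By the choice of $Q$, each nonconstant $j_k$ takes distinct values on the sets $F_i$, so no element lies in more than $C+1$ of the sets $P_i$. Since $|P_i|\leq K+C$, we may pass to a large subcollection in which the $P_i$ are pairwise disjoint. They are also disjoint from $L\cup B\cup Y\cup J_0$.

Fix $i$, and let $S$ be a $p_{F_i}$-random subset of $V\setminus(L\cup B\cup F_i)$ conditioned to have trace $A$. The events $S\cap P_\ell=\emptyset$ for $\ell\neq i$ are independent, and each has probability at least $2^{-K-C}$. Applying Bessel's inequality to their centered and normalized indicators, we get
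\[ \sum_{\ell\neq i}2^{-K-C}\Big(\PP\big(S\in\cE(F_i)\mid S\cap P_\ell=\emptyset\big)-\PP\big(S\in\cE(F_i)\big)\Big)^2\leq1. \]
So for all but at most $2500\cdot2^{K+C}$ indices $\ell$, this conditional probability is at least $\alpha-0.02$. The same holds for $\cE'$, $A'$ and $\alpha'$. As the collection is large, there are $i\neq\ell$ such that the bound for $\cE$ holds for the pair $(i,\ell)$ and the bound for $\cE'$ holds for the pair $(\ell,i)$.

Let $F=F_i$ and $F'=F_\ell$. Let $S$ be as above, conditioned also to avoid $P_\ell$. Let $S'$ be the corresponding random set for $F'$, with trace $A'$ and conditioned to avoid $P_i$. Both sets are random only on $V\setminus(L\cup B\cup Y\cup J_0\cup P_i\cup P_\ell)$. Since $p_F+p_{F'}<1$, we can couple them so that they are disjoint there. Then the displayed identity of the claim always holds, and both $S\in\cE(F)$ and $S'\in\cE'(F')$ hold with probability at least $\alpha+\alpha'-1.04>0$. This proves the claim.

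\vspace{0.15cm}
Note that if $S\in\cH(F)$ and $Y\subseteq F$ has at most $y$ elements, then there is a set $L\cup S_0\cup F_0$ of color $c$ with $\emptyset\neq S_0\subseteq S$, $Y\subseteq F_0\subseteq F$ and $|F_0|\geq y$. We call it a \emph{witness} for $S$.

Suppose that $A'$ is heavy and $A^0\cap A'^0=\emptyset$. Then
\begin{equation}\label{eq:light}
\theta_F(A)<0.15\quad\text{for all }F.
\end{equation}
Otherwise $\theta_F(A)\geq0.15$ for all $F$, and we can apply the claim with $y'=y$ and $\cE=\cE'=\cH$. With $Y=F\cap F'$, the witnesses for $S$ and $S'$ properly contain their intersection $L\cup Y$, which has color $c$. This is impossible. In particular, $\cA$ is $1$-intersecting, and (i) follows from (\ref{eq:junta}) and (A).

If $\cA$ is $2$-intersecting, the first alternative of (ii) follows in the same way. Otherwise there are heavy traces $A,A'$ with $A^0\cap A'^0=\{z\}$, where $z=j_k$, say. By (\ref{eq:light}), both $\theta_F(A-k)$ and $\theta_F(A'-k)$ are less than $0.15$. Hence the family $\cE(F)=\{S\in\cH(F):S-z\notin\cH(F)\}$ has conditional measure at least $0.75$ given either of the traces $A,A'$. Apply the claim with $y'=y-1$ and $\cE'=\cE$, and let $Y=F\cap F'$. The witnesses for $S$ and $S'$ both contain $z$, so their intersection is $(L+z)\cup Y$. They contain it properly, as each has at least $y$ elements in $W'$. Thus $\chi(L+z,y-1)\neq c$. Since $z\in J_0$, the second alternative of (ii) holds.
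\end{proof}

We can now describe the exploration. Let $X$ be an ordered set and let $W$ be homogeneous for $X$. Start with $L=B=\emptyset$, and perform rounds $y=1,\ldots,K$ as follows. First \emph{mark} the current state $(L,B,y)$. If $p>p_0$, or if no element of $X$ is exceptional for this state, then the round is \emph{passive} and nothing else happens. Otherwise the round is \emph{active}, and we examine the first exceptional element $z$ of $X$. If $z\notin T$, we add $z$ to $B$. If $z\in T$, we mark the two further states $(L+z,B,y-1)$ and $(L+z,B,y)$, and add $z$ to $L$.

\begin{lem}\label{lem:settle}
We can choose $X$, $W$ and a $K$-subset $F$ of $W$ so that $\E\phi(T\cup F)-N\leq(qG'+2\eps)K$ and the following holds for every state with $y\leq K-C$. We have $\mu_p(\cH_{L,B,y}(F))\leq p+\xi$, and if $p\leq p_0$ and a passive round can begin in this state, then $\mu_p(\cH_{L,B,y}(F))\leq w(p)+\xi$.
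\end{lem}
\begin{proof}
Start with $X=\emptyset$ and a large homogeneous subset $W$ of the set given by Lemma \ref{lem:cheap}. Apply Lemma \ref{lem:key} to all states with $y\leq K-C$ in turn, each time replacing $W$ by $W'$. We are done unless $p\leq p_0$ and the second alternative of (ii) occurs for a state in which a passive round can begin. In that case $z\notin X$, since the round is passive. We then append $z$ to the end of $X$ and start again with the current $W$.

To bound the number of restarts, encode a run by the binary word whose $y$th letter records whether $L$ grew in round $y$. The first $y-1$ letters determine the state in which round $y$ begins. For a word $\omega$ of length less than $K$, let $\lambda(\omega)=1$ if some run begins with $\omega$ and its next round is active, and let $\lambda(\omega)=0$ otherwise. List the words in order of nondecreasing length. Appending $z$ does not change the element examined in any state which was already active. So if $\lambda$ is unchanged on the words shorter than $\ell$, then the same words of length $\ell$ occur, they lead to the same states, and on them $\lambda$ can only increase. Moreover, $\lambda$ must change somewhere, since otherwise the state which produced $z$ would still begin a passive round. Thus each restart increases $\lambda$ lexicographically, and there are at most $2^{2^K}$ restarts. In particular, $|X|$ and the total number of applications of Lemma \ref{lem:key} are bounded in terms of $K$. So it suffices to take $R$ in Lemma \ref{lem:cheap} to be a large constant.
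\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Take $X,W,F$ from Lemma \ref{lem:settle} and run the exploration. It never examines an element of $F$. Let $L^*$ be the final value of $L$. Call a marked state $(L,B,y)$ \emph{safe} if $T\setminus(L\cup B\cup F)\notin\cH_{L,B,y}(F)$, and call $\chi(L,y)$ its color.

The color of a safe state is lost. Indeed, it appears on a nonempty subset of $T\cup F$. If it also appeared on a set $S$ with $L^*\cup F\subsetneq S\subseteq T\cup F$, then $S_0=S\setminus(L\cup F)$ would satisfy (a).

Furthermore, different safe states have different colors. The states $(L,B,y)$ and $(L+z,B,y-1)$ marked in the same round have different colors because $z$ is exceptional. Any other two marked states can be written as $(L,B,y)$ and $(L',B',y')$ with $L\subseteq L'$, $y\leq y'$ and $(L,y)\neq(L',y')$. If they have the same color, then $L\neq L'$ by (\ref{eq:rows}). So $S_0=L'\setminus L$ satisfies (b), and the first state is not safe. Hence the number of lost colors is at least the number of safe states.

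Given the history at the moment when $(L,B,y)$ is marked, $T$ is $p$-random on $V\setminus(L\cup B\cup F)$. Consider a round $y\leq K-C$, and condition on the previous rounds. If it is passive, then its marked state is safe with probability at least $q-\xi$ when $p>p_0$, and at least $1-w(p)-\xi$ when $p\leq p_0$. By Lemma \ref{lem:g}, in both cases this is at least $\kappa-\xi$. If the round is active, then $p\leq p_0$, and the expected number of safe states marked in it is at least
\[ (1+2p)(q-\xi)\geq\kappa+g-2\xi. \]
Let $r$ be the expected number of active rounds, which is also the expected number of examined elements. Since $\kappa,g\leq1$ and $C\leq\xi K$, the expected number of lost colors is at least
\[ (K-C)(\kappa-2\xi)+g\cdot(r-C)\geq(\kappa-4\xi)K+gr. \]
By (\ref{eq:lost}) and Lemma \ref{lem:settle}, it is at most
\[ (qG'+2\eps)K+GK+Gr\leq\big((1-\eta)\kappa+\xi\big)K+gr. \]
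Therefore $\eta\kappa\leq5\xi=\eta/4$, which contradicts $\kappa\geq1/2$. This completes the proof.
\end{proof}

\section{$a$-union-free colorings}

In this section we prove Theorem \ref{thm:main2}. After taking complements, we need a coloring in which no set is an intersection of other sets of its color. The idea is to reserve some colors which are used twice, once on an antichain of small sets and once on an antichain of large sets.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Let $k=\lfloor n/3\rfloor$, and let $D_1,\ldots,D_k$ be disjoint triples in $[n]$. For $S\subseteq[n]$, let $I(S)=\{i:D_i\subseteq S\}$. Call $S$ \emph{low} if $|S|<k-|I(S)|$, and \emph{high} if $n-|S|<|I(S)|$. A low set has fewer than $k$ elements and a high set has more than $n-k$, so no high set is contained in a low set. Color a low set $S$ by the $(|S|+1)$th smallest element of $[k]\setminus I(S)$. Color a high set $S$ by the $(n-|S|+1)$th smallest element of $I(S)$. Color the remaining sets by their size, using new colors.

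If $S\subsetneq S'$, then $I(S)\subseteq I(S')$ and $|S|<|S'|$. It follows that the color of $S'$ is larger than that of $S$ if both sets are low, and smaller if both are high. Suppose now that $S$ is an intersection of other sets of its color. These are proper supersets of $S$, so the color is some $i\in[k]$, the set $S$ is low, and all the other sets are high. But then the other sets all contain $D_i$ and $S$ does not, a contradiction.

It remains to count the colors. If $S$ is not low, then $|S|\geq k-|I(S)|\geq k-|S|/3$, so $|S|\geq3k/4$. If $S$ is not high, then $n-|S|\geq|I(S)|\geq k-(n-|S|)$, so $|S|\leq n-k/2$. Thus the remaining sets have at most $n-5k/4+1$ different sizes, and the total number of colors is at most
\[ n-\frac k4+1\leq\frac{11n}{12}+2. \qedhere \]
\end{proof}

\section{Concluding Remarks}

We have shown that $2n/5<f(n)\leq\lfloor n/2\rfloor+1$ for large $n$, and Conjecture \ref{conj} remains open. Our exploration uses only single exceptional elements, and a more elaborate one would probably give a somewhat better constant. However, $w(p)$ tends to $1/2$ as $p$ tends to $1/2$, and the same is true of the largest measure of a $t$-intersecting family for every fixed $t$. For this reason we expect that a proof of the conjecture will have to choose the set $T$ depending on the coloring, rather than at random.

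Theorem \ref{thm:main2} shows that such a proof cannot extend to unions of arbitrarily many sets. It would be interesting to find the smallest $a$ for which coloring by size is not asymptotically optimal, and to determine the asymptotic behavior of $f(n,a)$ for large $a$.

Because of the repeated use of Ramsey's theorem, our proof of Theorem \ref{thm:main1} applies only to extremely large $n$. It would be good to have an argument which avoids this.

\end{document}
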